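\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rhs}{\mathrm{rhs}}
\newcommand{\dg}{\mathrm{dag}}
\newcommand{\ex}{\mathrm{expo}}
\newcommand{\PTT}{\textit{PTT}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\rst}{\mathsf{reset}\,}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\QED}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Polynomial Sharing and Pebble Definability Are Undecidable for Macro Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

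\begin{abstract}
The outputs of an attributed tree transducer have linearly many distinct
subtrees, and with pebbles they have polynomially many. We show that it is
undecidable whether a total deterministic macro tree transducer (MTT) can be
realized with one pebble, or with any number of pebbles. Whether the outputs of an
MTT have polynomially many distinct subtrees is $\Sigma^0_2$-complete, and so is
every fixed bound $O(n^k)$ with $k\geq 2$. We also determine the possible growth
exponents from $2$ on: they are exactly the upper limits of computable sequences
of rationals. One parameter and monadic input suffice for all of these results.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An attributed tree transducer (ATT)~\cite{Ful81} computes a bounded number of trees
at each node of its input. Its output can be exponentially large, but it has only
linearly many distinct subtrees (property \textbf{LIN}, see~\cite{FV98}). In other
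words, the output has linear size once equal subtrees are shared. With regular
look-around, ATTs realize exactly the unfoldings of the MSO definable tree-to-dag
translations~\cite{BE00}. Adding $k$ nested pebbles gives the pebble tree
transducers known from XML processing~\cite{MSV03,EM03a}, whose outputs have
$O(n^{k+1})$ distinct subtrees on inputs of size $n$. Macro tree transducers
(MTTs)~\cite{EV85} obey no polynomial bound of this kind.

Which MTTs belong to these tamer classes? F\"ul\"op and Vogler~\cite{FV99} gave a
syntactic restriction on MTTs that captures the ATTs. Hashimoto and
Maneth~\cite{HM23} gave a static and a dynamic restriction that capture the ATTs with
look-around. The latter, their \emph{dynamic FV property}, asks that all calls of a
state on an input node receive equal arguments. They close by asking whether
\textbf{LIN} suffices to bring an MTT into this form. Behind their question lies a
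general one: can the number of distinct output subtrees of a given MTT be analyzed,
and can it be used to recognize the translations of the attributed models? The
recognition problem for ATTs is posed explicitly in~\cite{GMNP24}.

For other measures of the output this approach has been very successful.
Finiteness of the range is decidable~\cite{DE98}. Linear size increase is decidable,
and it characterizes MSO definability~\cite{EM03b}. Linear height increase and linear
size-to-height increase are decidable~\cite{GMNP24}. Most recently, Gallot, Lhote,
and Nguy\~{\^e}n~\cite{GLN26} proved that the output height of an MTT, as a function of
the input size, has a computable degree of growth in $\mathbb{N}\cup\{\infty\}$.

In this paper we show that sharing behaves in a completely different way, from
the quadratic level on.
\begin{enumerate}
\item It is undecidable whether a given MTT can be realized by a $k$-pebble tree
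transducer, for each $k\geq 1$, and whether it can be realized for some $k$
(Theorem~\ref{thm:pebble}).
\item It is $\Sigma^0_2$-complete whether the number of distinct output subtrees is
polynomially bounded, and whether it is $O(n^k)$, for each $k\geq 2$
(Theorem~\ref{thm:sigma2}). Hence these properties have no characterization that is even
semi-decidable.
\item A real number $\alpha\geq 2$ is the growth exponent of the number of distinct output
subtrees of some MTT if and only if it is the upper limit of a computable sequence of
rationals (Theorem~\ref{thm:spectrum}). Thus $5/2$, $\pi$, and many noncomputable numbers
are such exponents.
\end{enumerate}
The transducers that we construct are total and deterministic. They have monadic
input, at most one parameter per state, and no look-ahead.

An MTT cannot test its arguments for equality, but the number of distinct subtrees is
sensitive to such equalities. We let an MTT read a sequence of counter operations and
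build two trees, which become equal for good when a zero counter is decremented. The MTT
then forms all lists of such trees, so that the number of distinct subtrees doubles at
designated steps, but only while the sequence is legal.

Two ingredients are borrowed. Benedikt, Duff, Sharad, and Worrell~\cite{BDSW17} simulate
reset counters in polynomial automata, using a register that is multiplied by zero at the
first illegal step. Our Lemma~\ref{lem:swap} replaces this multiplication by tree
substitution. Certifying zero tests through a budget that shrinks under cheating is the
standard technique for reset nets and lossy counter machines~\cite{DFS98,May03,Sch10}.
Describing a set of growth rates by a computability condition follows the example of
Hochman and Meyerovitch~\cite{HM10} in symbolic dynamics.

Our results do not settle the linear level, that is, the decidability of \textbf{LIN} or
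of realizability without pebbles. The Conclusions explain why the construction stops
there.

\section{Preliminaries}

We follow the notation of~\cite{HM23}. The set $\{1,\dots,k\}$ is denoted by $[k]$.
Logarithms are to base~$2$.

\medskip\noindent
\textbf{Trees and Sharing.}\quad
The set of trees over a ranked alphabet $\Sigma$ is $T_\Sigma$. The number of nodes of a
tree $t$ is $|t|$, and $t/u$ is its subtree at node $u$. We write $\dg(t)$ for the number
of distinct subtrees of $t$; this is the number of nodes of the minimal dag of $t$. The
\emph{sharing growth} of a translation $\tau$ from $T_\Sigma$ to $T_\Delta$ is
\[
g_\tau(n)=\max\{\dg(\tau(s))\mid s\in\mathrm{dom}(\tau),\ |s|\leq n\}.
\]
Thus \textbf{LIN} says that $g_\tau(n)=O(n)$.

\medskip\noindent
\textbf{Macro Tree Transducers.}\quad
A (total deterministic) MTT $M=(Q,\Sigma,\Delta,q_0,R)$ has a ranked set $Q$ of states,
with $q_0$ of rank $0$. For each $q\in Q$ of rank $m$ and $\sigma\in\Sigma$ of rank $k$ it has
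one rule
\[
\la q,\sigma(x_1,\dots,x_k)\ra(y_1,\dots,y_m)\to\rhs_M(q,\sigma).
\]
The right-hand side is built from output symbols, the parameters $y_1,\dots,y_m$, and calls
$\la q',x_i\ra(\dots)$. The tree $M_q(\sigma(s_1,\dots,s_k))$ is obtained from
$\rhs_M(q,\sigma)$ by replacing, innermost first, each call $\la q',x_i\ra(t_1,\dots,t_l)$ by
$M_{q'}(s_i)[y_j\leftarrow t_j\mid j\in[l]]$. The translation of $M$ is $\tau_M=M_{q_0}$.
We write $g_M$ for $g_{\tau_M}$, and we define the \emph{sharing exponent} of $M$ as
\[
\ex(M)=\limsup_{n\to\infty}\frac{\log g_M(n)}{\log n}.
\]
Note that $g_M(n)$ can be computed from $M$ and $n$.

\medskip\noindent
\textbf{Pebble Tree Transducers.}\quad
A configuration of a deterministic $k$-pebble tree transducer~\cite{MSV03,EM03a} consists
of a state, the input node under the head, and a stack of at most $k$ pebbles placed on
input nodes. As in~\cite{EM03a}, the head does not count as a pebble. The transducer sees
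the label and the child number of the current node (in particular, whether it is the root)
and the pebbles on it. Depending on these and on its state, it does one of two things.
\begin{itemize}
\item It changes its state and stays, moves along an edge, drops the next pebble, or lifts
the most recent one.
\item It outputs a symbol of some rank $r$ and splits into $r$ copies, each with a
prescribed state, which produce the $r$ subtrees.
\end{itemize}
It starts at the root with an empty stack. We denote by $\PTT_k$ the class of translations
realized in this way. The case $k=0$ corresponds to attributed tree transducers~\cite{EM03a}.

Every subtree of the output is produced from some configuration, and a configuration
produces at most one tree. Hence
\begin{equation}\label{eq:ptt}
g_\tau(n)=O(n^{k+1})\quad\text{for every }\tau\in\PTT_k .
\end{equation}
Regular look-around only relabels the input, so it does not affect this bound.

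\medskip\noindent
\textbf{Reset Machines.}\quad
A \emph{reset machine} $N=(P,C,p_0,\Theta,\Theta_*)$ has finite sets $P$ of control states
and $C$ of counters, an initial state $p_0$, and a finite set $\Theta$ of transitions
$(p,\mathit{op},p')$. Here $\mathit{op}$ is $\skp$ or one of $\inc c$, $\dec c$, $\rst c$
with $c\in C$. The transitions in $\Theta_*\subseteq\Theta$ are called \emph{marked}, and
their operation is $\skp$. All counters start at zero, and $\rst c$ sets $c$ to zero. There
are no zero tests.

A word $w\in\Theta^*$ is a \emph{run} if it is a path from $p_0$ on which no counter is
decremented while it is zero. The empty run ends in $p_0$. We let $\mu_N(n)$ be the largest
number of marked transitions in a run of length at most $n$.

\medskip\noindent
\textbf{Bounded Counter Machines.}\quad
A \emph{bounded counter machine} $K$ is a deterministic machine with counters
$c_1,\dots,c_d$, $d\geq 2$, which it can increment, decrement, and test for zero. On input
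$j\in\mathbb{N}$ it starts with $c_1=j$ and all other counters zero. We require that it
halts, accepting or rejecting, and that no counter ever exceeds $j$. If it accepts, the
final value of $c_2$ is its \emph{result} $\varphi_K(j)$. No configuration is repeated, so
$K$ makes $O((j+1)^d)$ steps. We use the classical correspondence between counters and
logarithmic space.

\begin{proposition}[cf.~\cite{FMR68}]\label{prop:log}
Let a Turing machine and a constant $\gamma$ be given such that, on every input $j\geq 4$ in
binary, the machine uses at most $\gamma\log j$ cells and either rejects or outputs a number
that is at most $j$. Then one can construct a bounded counter machine that behaves in the
same way on all $j\geq 4$, and accepts every $j<4$ with result $0$.
\end{proposition}

Indeed, the tape is cut into a constant number of blocks of $\lfloor\log j\rfloor$ bits.
Each block is kept in a counter, and single bits are accessed by halving and doubling.

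\section{Simulating Reset Machines by Sharing}

In this section we turn a reset machine $N$ into an MTT whose sharing growth is
$2^{\mu_N}$, up to a constant factor and a quadratic term. The output alphabet is
$\Delta=\{f^{(2)},a^{(0)},b^{(0)}\}$.

We begin with an example. For trees $u$ and $v$, consider
\[
f(f(u,u),f(v,v))\qquad\text{and}\qquad f(f(u,v),f(u,v)).
\]
Each has one level at which $u$ is separated from $v$, and one level at which a tree is
merely copied. The two levels are in different positions, so the trees are equal only if
$u=v$. We shall encode a counter in the position of the separating level.

Let $B_0(t)=t$ and $B_{k+1}(t)=f(B_k(t),B_k(t))$. Then $B_k(B_l(t))=B_{k+l}(t)$, and each
$B_k$ is injective. For $k,l\geq 0$ let
\[
G_{k,l}(u,v)=B_k\bigl(f(B_l(u),B_l(v))\bigr).
\]
The two trees above are $G_{0,1}(u,v)$ and $G_{1,0}(u,v)$.

\begin{lemma}\label{lem:swap}
$G_{k,l}(u,v)=G_{l,k}(u,v)$ if and only if $k=l$ or $u=v$.
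\end{lemma}
\begin{proof}
The case $k=l$ is trivial. If $u=v$, both trees are $B_{k+l+1}(u)$. Now let $u\neq v$ and,
by symmetry, $k<l$. Consider the leftmost node at depth $k$. In $G_{k,l}(u,v)$ its two
direct subtrees are $B_l(u)\neq B_l(v)$. In $G_{l,k}(u,v)$ it is the root of a tree
$B_{l-k}(t)$ with $l-k\geq 1$, so its two direct subtrees are equal.
\QED
\end{proof}

We write a word over $\Theta$ as a monadic tree with its first letter next to the leaf:
$\widehat{\varepsilon}=e$ and $\widehat{w\theta}=\theta(\widehat{w})$. Every tree over
$\Sigma=\{\theta^{(1)}\mid\theta\in\Theta\}\cup\{e^{(0)}\}$ is of this form, and
$|\widehat{w}|=|w|+1$.

\begin{definition}\label{def:mtt}
Let $N=(P,C,p_0,\Theta,\Theta_*)$ be a reset machine. The MTT $M(N)$ has input alphabet
$\Sigma$ and output alphabet $\Delta$. Its states of rank $0$ are $q_0$ and $U^0_p,U^1_p$ for
$p\in P$. Its states of rank $1$ are $A$ and $I_c,D_c$ for $c\in C$. We write $x,y$ for
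$x_1,y_1$, and $\theta=(r,\mathit{op},r')$ ranges over $\Theta$.
\begin{enumerate}
\item \emph{Counters.} We let $\la I_c,e\ra(y)\to y$ and
\[
\la I_c,\theta(x)\ra(y)\to
\begin{cases}
\la I_c,x\ra(f(y,y)) & \text{if }\mathit{op}=\inc c,\\
y & \text{if }\mathit{op}=\rst c,\\
\la I_c,x\ra(y) & \text{otherwise.}
\end{cases}
\]
The rules for $D_c$ are the same, with $\dec c$ in place of $\inc c$.

\item \emph{Flags.} We let $\la U^1_{p_0},e\ra\to b$, and $\la U^\beta_p,e\ra\to a$ for all
other $\beta\in\{0,1\}$ and $p\in P$. If $p\neq r'$, then $\la U^\beta_p,\theta(x)\ra\to a$.
If $p=r'$ and $\mathit{op}$ is not a decrement, then
$\la U^\beta_p,\theta(x)\ra\to\la U^\beta_r,x\ra$. If $p=r'$ and $\mathit{op}=\dec c$, then
\begin{align*}
\la U^0_p,\theta(x)\ra&\to
\la I_c,x\ra\bigl(f(\la D_c,x\ra(\la U^0_r,x\ra),\la D_c,x\ra(\la U^1_r,x\ra))\bigr),\\
\la U^1_p,\theta(x)\ra&\to
\la D_c,x\ra\bigl(f(\la I_c,x\ra(\la U^0_r,x\ra),\la I_c,x\ra(\la U^1_r,x\ra))\bigr).
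\end{align*}

\item \emph{Lists.} We let $\la A,e\ra(y)\to y$. If $\theta$ is not marked, then
$\la A,\theta(x)\ra(y)\to\la A,x\ra(y)$. If $\theta$ is marked, then
\[
\la A,\theta(x)\ra(y)\to
f\bigl(\la A,x\ra(f(\la U^0_r,x\ra,y)),\ \la A,x\ra(f(\la U^1_r,x\ra,y))\bigr).
\]

\item For every $\sigma\in\Sigma$, the right-hand side for $(q_0,\sigma)$ is that for
$(A,\sigma)$ with $y$ replaced by $a$.
\end{enumerate}
\end{definition}

For the rest of this section let $M=M(N)$, and abbreviate $M_{U^\beta_p}(\widehat{w})$ by
$U^\beta_p(w)$. For $w\in\Theta^*$ and $c\in C$, let $c^+(w)$ and $c^-(w)$ be the numbers of
increments and decrements of $c$ after the last reset of $c$ in $w$ (in all of $w$, if there
is none). By induction on $w$,
\[
M_{I_c}(\widehat{w})=B_{c^+(w)}(y)\qquad\text{and}\qquad
M_{D_c}(\widehat{w})=B_{c^-(w)}(y).
\]
Consequently, for $\theta=(r,\dec c,p)$, $k=c^+(w)$, and $l=c^-(w)$,
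\begin{equation}\label{eq:flags}
\begin{aligned}
U^0_p(w\theta)&=G_{k,l}(U^0_r(w),U^1_r(w)),\\
U^1_p(w\theta)&=G_{l,k}(U^0_r(w),U^1_r(w)).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:flags}
Let $w\in\Theta^*$ and $p\in P$. Then $U^0_p(w)\neq U^1_p(w)$ if and only if $w$ is a run that
ends in $p$.
\end{lemma}
\begin{proof}
We use induction on $w$. For the empty word the two trees differ exactly if $p=p_0$.
Consider $w\theta$ with $\theta=(r,\mathit{op},r')$. If $p\neq r'$, then both trees are $a$,
and $w\theta$ does not end in $p$. So let $p=r'$.

If $\mathit{op}$ is not a decrement, then $U^\beta_p(w\theta)=U^\beta_r(w)$. Moreover,
$w\theta$ is a run if and only if $w$ is a run that ends in $r$, so the claim follows from the
induction hypothesis.

Let $\mathit{op}=\dec c$. By~\eqref{eq:flags}, Lemma~\ref{lem:swap}, and the induction
hypothesis, the two trees differ if and only if $w$ is a run that ends in $r$ and
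$c^+(w)\neq c^-(w)$. After a run $w$ the value of $c$ is $c^+(w)-c^-(w)\geq 0$. So the
condition says precisely that $w\theta$ is a run.
\QED
\end{proof}

The flags are large trees, but they share well, whether or not $w$ is a run. Let $F(w)$
consist of $a$, $b$, and all subtrees of the trees $U^\beta_p(w')$, where $w'$ is a prefix of
$w$, $p\in P$, and $\beta\in\{0,1\}$.

\begin{lemma}\label{lem:flagsize}
$|F(w)|\leq 3|w|^2+2$.
\end{lemma}
\begin{proof}
We have $F(\varepsilon)=\{a,b\}$. The set $F(w\theta)$ can be larger than $F(w)$ only if
$\theta$ is a decrement, and then only through the two trees in~\eqref{eq:flags}. Apart from
subtrees of $u$ and $v$, the tree $G_{k,l}(u,v)$ has at most $k+2l+1$ distinct subtrees. Since
$k+l\leq|w|$, at most $3(k+l)+2\leq 3|w\theta|$ trees are added. The bound follows by summation.
\QED
\end{proof}

Next we describe the output of $M$. Fix $w\in\Theta^*$ with $m$ occurrences of marked
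transitions. For $i\in[m]$, let $r_i$ be the source state of the $i$th of them, let $w_i$ be
the prefix of $w$ strictly before it, and put $u^\beta_i=U^\beta_{r_i}(w_i)$. Let $\ell$ be the
number of marked transitions in the longest prefix of $w$ that is a run. Marked transitions
do not touch the counters, so Lemma~\ref{lem:flags} gives
\begin{equation}\label{eq:live}
u^0_i\neq u^1_i\quad\text{if and only if}\quad i\leq\ell .
\end{equation}
By the rules for $A$ and $q_0$ we have $\tau_M(\widehat{w})=A_m(a)$, where $A_0(t)=t$ and
\[
A_i(t)=f\bigl(A_{i-1}(f(u^0_i,t)),\,A_{i-1}(f(u^1_i,t))\bigr).
\]
Thus the output is a full binary tree of height $m$ over $f$, in which the leaf reached by the
choices $\beta_m,\dots,\beta_1$ is replaced by the list
\begin{equation}\label{eq:list}
f(u_1^{\beta_1},f(u_2^{\beta_2},\dots f(u_m^{\beta_m},a)\cdots)).
\end{equation}
The arguments that occur are collected in the sets
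\[
L_m=\{a\},\qquad L_{i-1}=\{f(u^\beta_i,t)\mid\beta\in\{0,1\},\ t\in L_i\}.
\]
By~\eqref{eq:live}, $|L_i|=1$ for $i\geq\ell$, and $|L_i|=2^{\ell-i}$ for $i\leq\ell$.

\begin{lemma}\label{lem:count}
$2^\ell\leq\dg(\tau_M(\widehat{w}))\leq 4\cdot 2^{\ell}+3(|w|+1)^2$.
\end{lemma}
\begin{proof}
Every tree in $L_0$ is a subtree of the output, which gives the lower bound. For the upper
bound consider
\[
S=F(w)\cup\bigcup_{i=0}^m\bigl(L_i\cup\{A_i(t)\mid t\in L_i\}\bigr).
\]
This set contains $A_m(a)$. It is closed under taking direct subtrees, by the definitions of
$A_i$, $L_i$, and $F(w)$. So it contains all subtrees of the output. We have
$\sum_i|L_i|=(m-\ell)+2^{\ell+1}-1\leq|w|+2^{\ell+1}-1$. With Lemma~\ref{lem:flagsize} we get
$|S|\leq 3|w|^2+2|w|+2^{\ell+2}$.
\QED
\end{proof}

If $\ell$ is bounded, then only boundedly many of the choices in~\eqref{eq:list} matter, and a
finite control can remember them.

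\begin{lemma}\label{lem:onepebble}
If $\mu_N$ is bounded, then $\tau_M\in\PTT_1$.
\end{lemma}
\begin{proof}
Let $\mu_N(n)\leq h$ for all $n$. We describe a one-pebble transducer for $\tau_M$.

First we show how it produces $U^\beta_p(w')$, starting with an empty stack at the node with
subtree $\widehat{w'}$. All flag rules except those for a decrement can be executed directly.
For a transition $(r,\dec c,p)$ and $\beta=0$, it moves to the child and drops the pebble.
It walks down until it meets a reset of $c$ or the leaf. At each increment of $c$ on the way,
including the pebbled node, it outputs $f$ and continues with two identical copies. Each copy
walks back to the pebble, outputs $f$, and splits into two copies, which remember $\beta'=0$
and $\beta'=1$, respectively. These repeat the walk, now branching at the decrements of $c$.
They return to the pebble, lift it, and produce $U^{\beta'}_r$ at that node. The result is the
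first tree in~\eqref{eq:flags}. For $\beta=1$ the two walks are exchanged.

The main computation walks from the root to the leaf. At each marked node it outputs $f$ and
splits according to a choice $0$ or $1$. It keeps the $h$ most recent choices in its state.
Marked nodes are met in the order $m,\dots,1$, so at the leaf it knows $\beta_i$ for all
$i\leq\min\{h,m\}$. Then it walks back up. At the $i$th marked node from below it outputs $f$.
The first copy moves to the child and produces $u_i^{\beta_i}$ if $i\leq h$, and $u^0_i$
otherwise. The second copy goes on upwards. After the root has been handled, it outputs $a$.
Since $\ell\leq h$, we have $u^0_i=u^1_i$ for $i>h$ by~\eqref{eq:live}. So the
list~\eqref{eq:list} is produced.
\QED
\end{proof}

The largest value of $\ell$ over all words of length at most $n$ is $\mu_N(n)$. Hence
Lemmas~\ref{lem:count} and~\ref{lem:onepebble} give the main result of this section.

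\begin{theorem}\label{thm:sim}
From a reset machine $N$ one can construct an MTT $M$, with monadic input and at most one
parameter per state, such that for all $n\geq 0$
\[
2^{\mu_N(n)}\ \leq\ g_M(n+1)\ \leq\ 4\cdot 2^{\mu_N(n)}+3(n+1)^2 .
\]
If $\mu_N$ is bounded, then $\tau_M\in\PTT_1$.
\end{theorem}

\section{Undecidability of Pebble Definability}

We now construct reset machines for which $\mu_N$ is prescribed by a bounded counter machine
$K$. The reset machine holds a \emph{level}, which it can finally spend on marked transitions.
To rise from level $j$ to level $j+1$ it has to simulate an accepting computation of $K$ on
$j$, and then wait for $2^{\varphi_K(j)}$ steps. It may cheat in either task, but then its
level does not rise.

We describe reset machines by programs. The statement $\lp\{S\}$ executes $S$ any number of
times, possibly zero. The statement $\mv(c\to c'_1,\dots,c'_k)$ abbreviates
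\[
\lp\{\dec c;\ \inc c'_1;\ \dots;\ \inc c'_k\};\ \rst c .
\]
It empties $c$ and adds one and the same amount to each listed target. This amount can be any
number from zero to the old value of $c$. A target that is listed twice receives it twice.

\begin{definition}\label{def:reset}
Let $K$ be a bounded counter machine with counters $c_1,\dots,c_d$. The reset machine $N(K)$
has the counters $\lev,z,z'$ and $c_i,\bar c_i$ for $i\in[d]$. Its program is
\[
\lp\{\text{stage}\};\ \lp\{\dec\lev;\ \text{mark}\},
\]
where ``mark'' is the only marked transition. A \emph{stage} consists of four steps.
\begin{enumerate}
\item $\mv(\lev\to c_1,\bar c_2,\dots,\bar c_d)$.

\item Follow the control of $K$ from its initial state until it accepts; a rejection blocks
the run. An increment of $c_i$ is replaced by $\dec\bar c_i;\,\inc c_i$, and a decrement by
$\dec c_i;\,\inc\bar c_i$. At a test of $c_i$, either execute $\rst c_i$ and take the zero
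branch, or execute $\dec c_i;\,\inc c_i$ and take the other branch.

\item Execute
\begin{align*}
&\inc z;\\
&\lp\{\dec c_2;\ \mv(z\to z',z');\ \mv(z'\to z)\};\ \rst c_2;\\
&\lp\{\lp\{\dec z;\ \dec z;\ \inc z'\};\ \rst z;\ \mv(z'\to z);\ \inc\bar c_2\};\\
&\dec z;\ \rst z .
\end{align*}

\item Execute $\mv(c_i\to\bar c_i)$ for every $i\in[d]$, and then
\[
\lp\{\dec\bar c_1;\dots;\dec\bar c_d;\ \inc\lev\};\
\rst\bar c_1;\dots;\rst\bar c_d;\ \inc\lev .
\]
\end{enumerate}
\end{definition}

Between stages all counters other than $\lev$ are zero. The value of $\lev$ at such a moment
is the \emph{level}.

\begin{lemma}\label{lem:stage}
Consider a stage that starts at level $j$.
\begin{enumerate}
\item[(i)] It ends at a level $j'\leq j+1$.
\item[(ii)] If $j'=j+1$, then $K$ accepts $j$ and the stage has at least $2^{\varphi_K(j)}$
transitions.
\item[(iii)] If $K$ accepts $j$, then the stage can be executed with $j'=j+1$ in
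$O((j+1)^d+2^{\varphi_K(j)})$ transitions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_i=c_i+\bar c_i$. After Step~1 all $s_i$ are equal to the value of $c_1$, which is at most
$j$. In Step~2 each simulated instruction preserves all $s_i$, with one exception: taking the
zero branch when $c_i>0$ strictly decreases $s_i$.

Let $k$ be the value of $c_2$ before Step~3. The loop in the second line of Step~3 is executed
$k_1\leq k$ times, and each iteration at most doubles $z$. So afterwards $z$ has some value
$z_0\leq 2^{k_1}$. Suppose the outer loop in the third line is executed $k_2$ times. Each
iteration at least halves $z$, and the last line requires $z\geq 1$. Hence
\[
2^{k_2}\leq z_0\leq 2^{k_1}\leq 2^k .
\]
Step~3 changes $s_2$ by $k_2-k\leq 0$ and leaves the other $s_i$ unchanged. Finally, Step~4 gives
$j'\leq 1+\min_i s_i$, where the $s_i$ are taken at the end of Step~3. This proves~(i).

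If $j'=j+1$, then all $s_i$ equal $j$ at the end of each of the Steps~1, 2, and~3. So Step~2 starts
with $c_1=j$ and $c_2=\dots=c_d=0$, and it takes the correct branch at every test. It is therefore
the computation of $K$ on $j$. Thus $K$ accepts $j$ and $k=\varphi_K(j)$. Moreover $k_2=k$, and
hence $z_0=2^k$. Since $z$ was zero when the stage began, it has been incremented at least $2^k$
times. This proves~(ii).

For~(iii), let every $\mv$ transfer the full amount, answer all tests correctly, double and halve
$z$ exactly $\varphi_K(j)$ times without loss, and execute the last loop of Step~4 exactly $j$
times. No instruction $\dec\bar c_i$ in Step~2 blocks, because the counters of $K$ do not exceed
$j$. Steps~1 and~4 take $O(j+1)$ transitions, Step~2 takes $O((j+1)^d)$, and Step~3 takes
$O(2^{\varphi_K(j)})$ by a geometric sum.
\QED
\end{proof}

For $h\geq 1$ let $\nu(h)$ be the least length of a run of $N(K)$ with $h$ marked transitions, and
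$\infty$ if there is none. Thus $\mu_{N(K)}(n)\geq h$ if and only if $\nu(h)\leq n$.

\begin{lemma}\label{lem:time}
There is a constant $\gamma$ such that the following holds for every $h\geq 1$. If $K$ rejects
some $j<h$, then $\nu(h)=\infty$. Otherwise, with $\Phi(h)=\max\{\varphi_K(j)\mid j<h\}$,
\[
2^{\Phi(h)}\ \leq\ \nu(h)\ \leq\ \gamma\, h^{d+1}\,2^{\Phi(h)} .
\]
\end{lemma}
\begin{proof}
A run with $h$ marked transitions reaches a level of at least $h$. The initial level is zero. By
Lemma~\ref{lem:stage}(i), for each $j<h$ the first stage that ends above level $j$ leads from $j$
to $j+1$. Now Lemma~\ref{lem:stage}(ii) gives the first assertion and the lower bound. For the
upper bound, apply Lemma~\ref{lem:stage}(iii) to $j=0,\dots,h-1$ and then execute the final loop
$h$ times.
\QED
\end{proof}

We obtain the main result of this section.

\begin{theorem}\label{thm:pebble}
From a Turing machine $T$ one can construct an MTT $M$, with monadic input and at most one
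parameter per state, with the following properties.
\begin{enumerate}
\item[(i)] If $T$ halts on the empty input, then $\tau_M\in\PTT_1$.
\item[(ii)] Otherwise there is an $\epsilon>0$ such that $g_M(n)\geq 2^{n^\epsilon}$ for all
large $n$.
\end{enumerate}
Consequently, let $\mathcal{C}$ be any class of translations that contains $\PTT_1$ and whose
members have sharing growth at most $2^{n^{o(1)}}$. Then it is undecidable for a given MTT $M$
whether $\tau_M\in\mathcal{C}$. This applies to $\PTT_k$ for every $k\geq 1$ and to
$\bigcup_k\PTT_k$, with or without regular look-around.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:log} we can construct a bounded counter machine $K$ that rejects $j\geq 4$
if $T$ halts within $\lfloor\log j\rfloor$ steps, and that accepts with result $0$ in all other
cases. Let $N=N(K)$ and $M=M(N)$.

If $T$ halts, then $K$ rejects some input. By Lemma~\ref{lem:time} the function $\mu_N$ is bounded,
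and (i) follows from Theorem~\ref{thm:sim}. If $T$ does not halt, then
$\nu(h)\leq\gamma h^{d+1}$ for all $h\geq 1$. Hence
$\mu_N(n)\geq\lfloor(n/\gamma)^{1/(d+1)}\rfloor$, and (ii) follows from Theorem~\ref{thm:sim}.

Thus $\tau_M\in\mathcal{C}$ if and only if $T$ halts. The pebble classes satisfy the assumption on
$\mathcal{C}$ by~\eqref{eq:ptt}.
\QED
\end{proof}

The construction also bears on the dynamic FV property of~\cite{HM23}. That property requires that
the arguments of all calls of a state on an input node evaluate to a single tuple of trees. Suppose
that we fix one state and ask for boundedly many values instead.

\begin{corollary}\label{cor:fv}
It is undecidable, for a given MTT and a given state $q$ of rank one, whether there is a number $k$
such that, at every node of every input tree, the arguments of the calls of $q$ evaluate to at most
$k$ distinct trees.
\end{corollary}
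\begin{proof}
Take $M$ from the proof of Theorem~\ref{thm:pebble} and $q=A$. Consider an input $\widehat{w}$ and a
node other than the root, whose subtree contains $i$ marked transitions. The values of the arguments
of $A$ at this node form the set $L_i$. It has at most $2^\ell$ elements, with equality at the leaf.
So a bound exists if and only if $\mu_N$ is bounded, that is, if and only if $T$ halts.
\QED
\end{proof}

\section{Sharing Exponents}

So far the results of $K$ were zero. Larger results slow the reset machine down, and this lets us
choose the sharing growth. As an example, let $K$ accept every $j\geq 4$ with result
$\lceil\sqrt{j}\,\rceil$. By Lemma~\ref{lem:time}, $\log\nu(h)=\sqrt{h}+O(\log h)$, and so
$\mu_{N(K)}(n)=(1+o(1))(\log n)^2$. By Theorem~\ref{thm:sim} we obtain an MTT $M$ with
\[
g_M(n)=n^{(1+o(1))\log n}.
\]
Thus sharing growth has no dichotomy between polynomial and exponential. In the same way, results
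close to $j/\alpha$ lead to the exponent $\alpha$. The next lemma lets $\alpha$ vary with $j$.

\begin{lemma}\label{lem:limsup}
From a program for a total computable sequence $\alpha_1,\alpha_2,\dots$ of rationals
$\alpha_k\geq 1$ one can construct a reset machine $N$ such that
\[
\limsup_{n\to\infty}\frac{\mu_N(n)}{\log n}=\limsup_{k\to\infty}\alpha_k\in[1,\infty].
\]
\end{lemma}
\begin{proof}
Let $\alpha=\limsup_k\alpha_k$. Take a Turing machine that prints the terms of the sequence one after
the other, with numerators and denominators in unary, and at most one symbol per step. For $j\geq 4$
run it for $r(j)=\lfloor\log\log j\rfloor$ steps. Let $\lambda(j)$ be the last term that has been
printed completely, or $1$ if there is none. We record three properties.
\begin{enumerate}
\item[(a)] $1\leq\lambda(j)\leq\log\log j$.
\item[(b)] $\limsup_j\lambda(j)=\alpha$.
\item[(c)] For each $k$ there is a number $H_k\geq 4$ such that $\lambda(j)=\alpha_k$ whenever
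$H_k\leq j<H_k^2$, and $H_k\to\infty$.
\end{enumerate}
Property~(a) holds because the notation is unary. For~(c) take $H_k=2^{2^r}$, where $r$ is the step at
which $\alpha_k$ is completed. Property~(b) follows from~(c) and the fact that the index of the last
completed term tends to infinity.

The number $\lceil j/\lambda(j)\rceil$ is at most $j$, and it can be computed in space $O(\log j)$,
with a constant that is known from the printing machine. By Proposition~\ref{prop:log} we can construct
a bounded counter machine $K$ that accepts all inputs and has
$\varphi_K(j)=\lceil j/\lambda(j)\rceil$ for $j\geq 4$. Let $N=N(K)$. By Lemma~\ref{lem:time} every
$\nu(h)$ is finite, so $\mu_N(n)\to\infty$.

\emph{Upper bound.} Let $n$ be so large that $h=\mu_N(n)\geq 5$. By Lemma~\ref{lem:time},
\[
\log n\geq\log\nu(h)\geq\varphi_K(h-1)\geq\frac{h-1}{\lambda(h-1)} .
\]
Hence $\mu_N(n)/\log n\leq\lambda(h-1)\cdot h/(h-1)$. Since $h\to\infty$, the upper limit is at most
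$\alpha$ by~(b).

\emph{Lower bound.} Let $h=H_k^2$ and $n=\nu(h)$. For $j<H_k$ we have $\varphi_K(j)\leq\sqrt{h}$. For
$H_k\leq j<h$ we have $\varphi_K(j)\leq h/\alpha_k+1$ by~(c). So Lemma~\ref{lem:time} gives
\[
\log n\ \leq\ \frac{h}{\alpha_k}+\sqrt{h}+O(\log h)\ =\ \frac{h}{\alpha_k}\,(1+o(1))
\qquad(k\to\infty).
\]
The last step uses $\alpha_k\leq\log\log h$, which holds by~(a) and~(c). Since $\mu_N(n)\geq h$, we get
$\mu_N(n)/\log n\geq\alpha_k(1-o(1))$. Moreover $n\geq h$ tends to infinity with $k$. So the upper limit
is at least $\alpha$.
\QED
\end{proof}

Let $N$ and $\alpha$ be as in this proof, and let $M=M(N)$. Theorem~\ref{thm:sim} then gives
\begin{equation}\label{eq:expo}
\ex(M)=\alpha\ \text{ if }\alpha\geq 2,\qquad\quad g_M(n)=O(n^2)\ \text{ if }\alpha<2 .
\end{equation}
The two main results of this section follow from~\eqref{eq:expo}.

\begin{theorem}\label{thm:sigma2}
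For a given MTT $M$, each of the following properties is $\Sigma^0_2$-complete:
\begin{enumerate}
\item[(i)] $g_M(n)=O(n^k)$, for any fixed integer $k\geq 2$;
\item[(ii)] $g_M$ is bounded by a polynomial.
\end{enumerate}
This holds already for MTTs with monadic input and at most one parameter per state.
\end{theorem}
\begin{proof}
Since $g_M$ is computable uniformly in $M$, the formulas
$\exists\gamma\,\forall n\geq 1\colon g_M(n)\leq\gamma n^k$ and
$\exists\gamma\,\forall n\geq 1\colon g_M(n)\leq\gamma n^\gamma$ show membership in $\Sigma^0_2$.

For hardness we use that it is $\Sigma^0_2$-complete whether a given recursively enumerable set $W$ is
finite~\cite{Soa87}. Let $\alpha_i=i$ if a new element of $W$ is enumerated at step $i$, and $\alpha_i=1$
otherwise. Construct $N$ by Lemma~\ref{lem:limsup}, and let $M=M(N)$. If $W$ is finite, then $\alpha=1$,
and $g_M(n)=O(n^2)$ by~\eqref{eq:expo}. If $W$ is infinite, then $\alpha=\infty$, and $g_M$ is not bounded
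by any polynomial. This is a reduction to both (i) and (ii).
\QED
\end{proof}

\begin{theorem}\label{thm:spectrum}
For a real number $\alpha\geq 2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha=\ex(M)$ for some MTT $M$;
\item[(ii)] $\alpha=\ex(M)$ for some MTT $M$ with monadic input and at most one parameter per state;
\item[(iii)] $\alpha$ is the upper limit of a computable sequence of rationals.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i). For $n\geq 2$ we can compute a rational within distance $1/n$ of
$\log g_M(n)/\log n$. These rationals have upper limit $\alpha$, which proves (iii).

Assume (iii). Replacing each term of the sequence by its maximum with $1$ does not change the upper
limit. Now Lemma~\ref{lem:limsup} and~\eqref{eq:expo} give (ii).
\QED
\end{proof}

The numbers in (iii) are those of the level $\Pi_2$ in the arithmetical hierarchy of real
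numbers~\cite{ZW01}. They include all computable reals. They also include the noncomputable number
$2+\sum_{i\in W}4^{-i}$ for every recursively enumerable, undecidable set $W$.

\section{Conclusions}

We have shown that the number of distinct output subtrees of a macro tree transducer can encode
arbitrary computations, even with a single parameter and monadic input. No algorithm recognizes the MTTs
that can be realized with one or more pebbles. Polynomial sharing growth is $\Sigma^0_2$-complete, and
from $2$ on the sharing exponents are restricted only by the fact that $g_M$ is computable. This contrasts
with the height of the output, whose degree of growth is an integer or infinite, and is
computable~\cite{GLN26}.

The latter result also shows where our construction ends. The subtrees along a path are pairwise distinct,
so $\dg(t)$ is at least the height of $t$. By~\cite{GLN26}, an MTT with $g_M(n)=o(n^2)$ therefore has outputs
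of linear height. Our flags grow in height by $c^+(w)+c^-(w)+1$ at every decrement of $c$, and so their height
is quadratic in general. A negative result for \textbf{LIN}, or for ATTs with regular look-around, would need a
different way of simulating counters. A positive result would have to use an argument that fails for quadratic
growth. We also do not know which sharing exponents occur between $1$ and $2$.

\end{document}
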